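\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{construction}[thm]{Construction}
\newtheorem{claim}[thm]{Claim}
\newcommand{\schex}{\operatorname{schex}}

\title{The strong chromatic number of hypergraphs\\ without Berge paths and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong coloring of a hypergraph gives different colors to any two vertices that lie in a common edge. Wang, Duan, Gerbner, and Hama Karim proved that $3$-uniform hypergraphs with no Berge path of length $k\geq 3$ can be strongly colored with $k$ colors. They conjectured that the same is true in every uniformity $r$ once $k$ is at least some $f(r)$.

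We confirm this conjecture with $f(r)=2(2r-1)(r-1)$, which is best possible up to a factor of $4+o(1)$. We then replace the path by an arbitrary tree $T$ with $k$ edges and maximum degree $\Delta\geq 2$. The largest strong chromatic number of an $r$-uniform hypergraph with no Berge copy of $T$ is within an absolute constant factor of $\max\{k,r\Delta,r\sqrt k\}$, and it equals $k$ when $k\geq C(\Delta)r^2$. The last result follows from an embedding theorem: if a graph has minimum degree at least $k$ and no color appears on more than $\mu(\Delta)k$ of its edges, then it contains a rainbow copy of $T$.
\end{abstract}

\section{Introduction}
Given a graph $F$, one may ask how large the chromatic number of an $F$-free graph can be. Erd\H{o}s~\cite{E} showed in 1959 that it is unbounded whenever $F$ contains a cycle. For trees, the answer comes from a greedy embedding.

\begin{thm}[Folklore]\label{thm:folk}
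Let $T$ be a tree with $k$ edges. Every graph with minimum degree at least $k$ contains $T$. Consequently, every $T$-free graph is $k$-colorable.
\end{thm}

The clique $K_k$ shows that neither statement can be improved. Our subject is the corresponding coloring problem for hypergraphs.

\subsection{Berge paths and trees in hypergraphs}
All graphs and hypergraphs are finite. A hypergraph $H$ is {\em $r$-uniform} if all of its edges have $r$ vertices. Its {\em $2$-shadow} $\partial_2H$ is the graph on $V(H)$ whose edges are the pairs covered by an edge of $H$. The {\em strong chromatic number} $\chi_s(H)$ is the chromatic number of $\partial_2H$.

A {\em Berge copy} of a graph $F$ in $H$ is an injection $\varphi\colon V(F)\to V(H)$ together with distinct edges $e_{xy}\in E(H)$, one for each $xy\in E(F)$, such that $\varphi(x),\varphi(y)\in e_{xy}$. We write a Berge path as
\[P=v_1,e_1,v_2,\ldots,e_{\ell-1},v_\ell,\]
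and say that $e_i$ {\em joins} $v_i$ and $v_{i+1}$. We put $V(P)=\{v_1,\ldots,v_\ell\}$ and $E(P)=\{e_1,\ldots,e_{\ell-1}\}$. The same notation is used for Berge cycles, where length $2$ is permitted. Throughout, $P_k$ is the path with $k$ {\em edges}.

For a tree $T$, let $\schex_r(\mathcal BT)$ be the maximum of $\chi_s(H)$ over all $r$-uniform hypergraphs $H$ with no Berge copy of $T$. This parameter was introduced by Wang, Duan, Gerbner, and Hama Karim~\cite{WDGH}, who proved the following general bound.

\begin{thm}[Wang, Duan, Gerbner, Hama Karim~\cite{WDGH}]\label{thm:oldtree}
If $r\geq 3$ and $T$ is a tree with $k$ edges and maximum degree $\Delta$, then
\[\schex_r(\mathcal BT)\leq k+(r-3)(k-1)+\Delta-1.\]
\end{thm}

For stars this is attained by any Steiner system with blocks of size $r$ on $(r-1)(k-1)+1$ points. For paths they obtained better bounds in the two smallest uniformities.

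\begin{thm}[Wang, Duan, Gerbner, Hama Karim~\cite{WDGH}]
For $k\geq 3$ we have $\schex_3(\mathcal BP_k)=k$ and $\schex_4(\mathcal BP_k)\leq k+11$.
\end{thm}

When $k\geq r$, the complete hypergraph $K_k^{(r)}$ needs $k$ colors and has too few vertices to contain a tree with $k$ edges. They conjectured that it is extremal for all long paths.

\begin{conj}[Wang, Duan, Gerbner, Hama Karim~\cite{WDGH}]\label{conj}
For every $r\geq 3$ there is an $f(r)$ such that $\schex_r(\mathcal BP_k)=k$ for all $k\geq f(r)$.
\end{conj}

For $r\geq 5$ the bound in~\cite{WDGH} is that of Theorem~\ref{thm:oldtree}, which is about $(r-2)k$. The special case in which $\partial_2H$ is complete follows from a theorem of Lu and Wang~\cite{LW}: every such $r$-uniform hypergraph with sufficiently many vertices has a Hamiltonian Berge cycle.

The problem is closely related to rainbow embeddings. An edge-coloring of a graph is {\em $g$-bounded} if each color appears on at most $g$ edges, and a subgraph is {\em rainbow} if its edges have distinct colors. Albert, Frieze, and Reed~\cite{AFR} found rainbow Hamiltonian cycles in $\mu n$-bounded colorings of $K_n$, for a small constant $\mu$. This was extended to bounded degree trees by Frieze and Krivelevich~\cite{FK} and to all bounded degree graphs by B\"ottcher, Kohayakawa, and Procacci~\cite{BKP}. See~\cite{CP,GJ} for results in $n$-vertex host graphs of minimum degree at least $n/2$.

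\section{Main Theorems and proof discussion}
Our first result proves Conjecture~\ref{conj} in every uniformity.

\begin{thm}\label{thm:path}
If $r\geq 3$ and $k\geq 2(2r-1)(r-1)$, then
\[\schex_r(\mathcal BP_k)=k.\]
\end{thm}

The conjecture remains true for every tree of bounded degree.

\begin{thm}\label{thm:tree}
Let $r\geq 3$, and let $T$ be a tree with $k$ edges and maximum degree $\Delta$. If $k\geq 10^{70}\Delta^{48}r^2$, then
\[\schex_r(\mathcal BT)=k.\]
\end{thm}

We have not optimized the dependence on $\Delta$. The quadratic dependence on $r$ is necessary in both theorems, by the following example.

\begin{construction}\label{con:plane}
Let $q\leq r-3$ be a prime. Take a projective plane of order $q$, and add the same $r-q-1$ new vertices to each of its lines.
\end{construction}

Put $k=q^2+q+2$. This $r$-uniform hypergraph has only $k-1$ edges, while its $2$-shadow is a clique on at least $k+1$ vertices. By the prime number theorem we can choose $q$ so that $k=(1-o(1))r^2$.

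With no restriction on the parameters, we determine the order of magnitude.

\begin{thm}\label{thm:order}
Let $r\geq 3$, let $T$ be a tree with $k\geq 2$ edges and maximum degree $\Delta$, and let $0<\varepsilon\leq 1$. Then
\[
\max\Big\{k,\ \frac{r\Delta}{3},\ \frac{r\sqrt k}{3}\Big\}\leq \schex_r(\mathcal BT)\leq
\Big\lceil\max\Big\{(1+\varepsilon)k,\ \frac{8r\Delta}{\varepsilon},\ \frac{51r\sqrt k}{\varepsilon^{3/2}}\Big\}\Big\rceil.
\]
\end{thm}

In particular, $\schex_r(\mathcal BT)=(1+o(1))k$ as soon as $r^2$ and $r\Delta$ are both $o(k)$. The lower bound $k$ is given by $K_k^{(r)}$ if $k\geq r$ and by a single edge if $k<r$. The other two lower bounds come from one family.

\begin{construction}\label{con:groups}
Take $s\geq 2$ disjoint sets of size $\lfloor r/2\rfloor$. For each two of them form an edge from their union, adding a new vertex if $r$ is odd.
\end{construction}

This hypergraph needs at least $s\lfloor r/2\rfloor\geq sr/3$ colors. For $s=\Delta$ every vertex lies in fewer than $\Delta$ edges, and for $s=\lceil\sqrt k\rceil$ there are fewer than $k$ edges. In neither case is there a Berge copy of $T$.

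We derive Theorem~\ref{thm:tree} from a rainbow version of Theorem~\ref{thm:folk}. It has the same minimum degree condition, and the host graph may have any number of vertices.

\begin{thm}\label{thm:rainbow}
Let $\Delta\geq 2$ and $\mu=10^{-70}\Delta^{-48}$. Let $G$ be a graph with minimum degree at least $k\geq 1$ and a $\mu k$-bounded edge-coloring. Then $G$ contains a rainbow copy of every tree with $k$ edges and maximum degree at most $\Delta$.
\end{thm}

The degree condition is sharp because of $K_k$. For fixed $\Delta$ the bound $\mu k$ has the right order, since $K_{k+1}$ can be colored with $k-1$ colors, each used about $k/2$ times.

\subsection{Proof outline}
If $\chi_s(H)>d$, then $\partial_2H$ has a subgraph $G$ of minimum degree at least $d$, and we work inside $G$.

For Theorem~\ref{thm:path} we take a longest Berge path and rotate it using only its own edges. A double count shows that both ends can be made to lie in fewer than $2r$ of these edges. The remaining edges then close the path into a Berge cycle, which opens into a longer path.

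For trees we embed one vertex at a time. The danger is that the colors at an embedded vertex are used up while it waits for its children. To prevent this, each waiting vertex reserves its most frequent colors. This proves Theorem~\ref{thm:order}, but it requires a few spare neighbors at every step.

In Theorem~\ref{thm:rainbow} there are no spare neighbors to begin with. If $G$ has no nearly complete subgraph on about $k$ vertices, we create them by steering the first part of the embedding. Otherwise, we embed a small part of the tree outside such a subgraph and finish inside it with the Local Lemma. A similar division into a locally sparse and a dense case, with a random embedding in the former, was used for uncolored trees by Havet, Reed, Stein, and Wood~\cite{HRSW}.

\subsection{Tools and Lemmas}\label{sec:tools}
A $g$-bounded coloring is {\em $(g,h)$-bounded} if each color appears on at most $h$ edges at any one vertex. Every $g$-bounded coloring is $(g,g)$-bounded. If $H$ is $r$-uniform and $G\subseteq\partial_2H$, we may color each edge of $G$ by an edge of $H$ that contains it. We call this a {\em shadow coloring}. It is $(r^2/2,r)$-bounded, and a rainbow copy of $T$ in $G$ gives a Berge copy of $T$ in $H$.

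For a set $F$ of colors, the {\em $F$-load} of a vertex is the number of edges at that vertex whose color is in $F$. In a $g$-bounded coloring the loads sum to at most $2g|F|$, so for every $\lambda>0$,
\begin{equation}\label{eq:load}
\mbox{at most $2g|F|/\lambda$ vertices have $F$-load at least $\lambda$.}
\end{equation}
Given a partial embedding $\varphi$ of a tree, the vertices in its image are {\em occupied}, and the colors on the images of its edges are {\em used}.

Root a tree at a leaf $t_0$. A {\em standard order} $t_0,t_1,\ldots,t_m$ lists the vertices as they are discovered by a depth-first search in which, among the children of each vertex, one with the most descendants is visited last. We write $p_i$ for the parent of $t_i$.

\begin{lem}\label{lem:greedy}
Let $G$ have a $(g,h)$-bounded coloring, and for each vertex $v$ let $N'(v)\subseteq N(v)$ have size at most $D$. Let $T$ be a tree with maximum degree at most $\Delta$ and standard order $t_0,\ldots,t_m$. Suppose that
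\[h\Delta\leq\lambda\leq D\qquad\mbox{and}\qquad \lambda^3\geq 10gmD.\]
Let $uz$ be any edge of $G$, and set $\varphi(t_0)=u$ and $\varphi(t_1)=z$. At each step $i=2,\ldots,m$ we can specify a set $B_i$ of at most $4\lambda$ vertices, depending on the earlier steps, so that the following holds. If each $t_i$ is mapped to an arbitrary unoccupied vertex of $N'(\varphi(p_i))-B_i$, then
\begin{enumerate}
\item $\varphi$ is a rainbow embedding of $T$, and
\item at most $2\lambda$ edges from $u$ to $N'(u)$ have a used color.
\end{enumerate}
\end{lem}

We call the unoccupied vertices of $N'(\varphi(p_i))-B_i$ {\em allowed} at step $i$.

\begin{proof}
For a vertex $v$ and an integer $j\geq 1$, let $A(v,j)$ be the set of colors that appear on more than $\lambda/j$ edges from $v$ to $N'(v)$. Then $|A(v,j)|\leq jD/\lambda$, and
\begin{equation}\label{eq:reserve}
\mbox{any $j$ colors outside $A(v,j)$ appear on at most $\lambda$ edges from $v$ to $N'(v)$ in total.}
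\end{equation}
Let $m(t)$ be the number of edges in the subtree rooted at $t$. The vertex $t_1$ {\em reserves} the colors in $A(z,m)\cup A(u,m)$. Each later vertex $t$ that has a child reserves $A(\varphi(t),m(t))$. A vertex $t\in\{t_1,\ldots,t_{i-1}\}$ is {\em waiting} at step $i$ if $t=t_1$ or if $t$ has a child $t_j$ with $j>i$.

Every vertex waiting at step $i$ is an ancestor of $t_i$. If $t\neq t_1$ is waiting, then $t_i$ does not lie in the subtree of the last child of $t$. Hence every waiting vertex $t'$ below $t$ has $m(t')\leq m(t)/2$. So the values $m(t)$ of the waiting vertices $t\neq t_1$ sum to at most $2m$. Let $F_i$ be the set of colors that are used before step $i$ or are reserved by a vertex waiting at step $i$. Then
\[|F_i|\leq m+4mD/\lambda\leq 5mD/\lambda.\]

Write $p=p_i$ and $v=\varphi(p)$. Let $B_i$ consist of
\begin{enumerate}[(a)]
\item the vertices with $F_i$-load at least $\lambda$, and
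\item the vertices $x\in N'(v)$ such that the color of $vx$ is already used, or is reserved by a waiting vertex other than $p$.
\end{enumerate}
Part 1 is immediate from (b). By~\eqref{eq:load}, there are at most $10gmD/\lambda^2\leq\lambda$ vertices of type (a).

To count type (b), let $p=t_j$, and regard the embedding of $t_0t_1$ as step $1$. A vertex other than $p$ that is waiting at step $i$ is an ancestor of $p$, and it was also waiting at step $j$. So each color in (b) belongs to one of three groups.
\begin{itemize}
\item Colors in $F_j$, where $j\geq 2$. As $v\notin B_j$, they appear on fewer than $\lambda$ edges at $v$.
\item Colors used on edges of $T$ at $p$. They appear on at most $h\Delta\leq\lambda$ edges at $v$.
\item Colors used on other edges of the subtree rooted at $p$. These edges were embedded while $p$ was waiting, so their colors are not reserved by $p$. By~\eqref{eq:reserve}, they appear on at most $\lambda$ edges from $v$ to $N'(v)$.
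\end{itemize}
Thus $|B_i|\leq 4\lambda$.

Finally, $t_1$ is always waiting, so only the edges of $T$ at $t_1$ can receive a color of $A(u,m)$. Their colors appear on at most $h\Delta\leq\lambda$ edges at $u$. Together with~\eqref{eq:reserve}, this gives Part 2.
\end{proof}

We will also need the lopsided Local Lemma of Erd\H{o}s and Spencer~\cite{ES}, in the form given by Lu and Sz\'ekely. Let $\varphi\colon R\to U$ be a uniformly random bijection between finite sets. A {\em canonical event} says that $\varphi$ extends a given injection from a subset of $R$ to $U$. It {\em involves} the elements of the domain and the image of that injection. Two canonical events {\em conflict} if they cannot both occur, in which case they involve a common element.

\begin{thm}[Lu, Sz\'ekely~\cite{LS}]\label{thm:LLL}
Let $A_1,\ldots,A_s$ be canonical events. Suppose that there are $x_1,\ldots,x_s\in[0,1)$ with $\Pr(A_i)\leq x_i\prod_j(1-x_j)$ for all $i$, where the product is over those $j$ for which $A_j$ conflicts with $A_i$. Then with positive probability no $A_i$ occurs.
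\end{thm}

The next lemma adapts the method of~\cite{BKP} to a nearly complete host in which part of the tree is already embedded.

\begin{lem}\label{lem:complete}
Let $\Delta\geq 2$ and $\eta=10^{-3}/\Delta$, and let $G$ have a $g$-bounded coloring with $g\leq\eta k/\Delta$. Let $T$ be a tree with $k$ edges and maximum degree at most $\Delta$. Let $R\subseteq V(T)$, let $\varphi$ be a rainbow embedding of $T-R$ in $G$, and let $U$ be a set of unoccupied vertices with $|U|=|R|\geq k/2+3$. An edge of $T$ with exactly one end in $R$ is a {\em boundary edge}. A pair of vertices of $G$ is {\em blocked} if it is a non-edge or has a used color. Suppose that
\begin{enumerate}
\item there are at most $\eta k$ boundary edges, and no two have the same end in $R$;
\item every vertex of $U$, and the image of the embedded end of every boundary edge, forms a blocked pair with at most $\eta k$ vertices of $U$.
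\end{enumerate}
Then $\varphi$ extends to a rainbow embedding of $T$.
\end{lem}

\begin{proof}
Extend $\varphi$ by a uniformly random bijection $R\to U$, keeping the meaning of ``blocked'' unchanged. If at most three values of this bijection are revealed, then any further value is uniform on at least $k/2$ vertices.

A {\em configuration} is a set of one or two edges of $T$, each having an end in $R$. A single edge is {\em violated} if it is mapped to a blocked pair, and two edges are violated if they are mapped to edges of the same color. For each configuration, and each placement of its vertices in $R$ that violates it, take the corresponding canonical event. It suffices to avoid all of these events.

For $w\in R\cup U$, let $\sigma(w)$ be the total probability of the events involving $w$. So for $t\in R$, $\sigma(t)$ is the expected number of violated configurations containing $t$. For $x\in U$, $\sigma(x)$ is the expected number of those containing $\varphi^{-1}(x)$. We show that
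\begin{equation}\label{eq:sigma}
\sigma(w)\leq 14\Delta\eta<1/32\quad\mbox{for all $w\in R\cup U$.}
\end{equation}

Call a configuration {\em special} if it is a boundary edge, either alone or with a second edge at its end in $R$. By condition 1, such a second edge has both ends in $R$. There are at most $\Delta\eta k$ special configurations, each with at most two vertices in $R$. Hence they contribute at most $2\Delta\eta k/|U|\leq 4\Delta\eta$ to $\sigma(x)$ for $x\in U$.

A vertex $t\in R$ lies in at most $2\Delta$ special configurations. A single boundary edge is violated with probability at most $2\eta$. By first revealing the common vertex, we see that a special pair is violated with probability at most $2g/k\leq 2\eta$. So special configurations also contribute at most $4\Delta\eta$ to $\sigma(t)$.

For the other configurations, condition on $\varphi(t)=x$ for arbitrary $t\in R$ and $x\in U$, and let $e$ be an edge of $T$ at $t$. If $\{e\}$ is not special, it is violated with probability at most $2\eta$. Now reveal the image of $e$, and suppose that it is an edge of color $c$. If $\{e,e'\}$ is not special, then $e'$ has an end whose image is still unknown.

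If both ends of $e'$ are unknown, then $e'$ receives color $c$ with probability at most $2g/(k/2)^2$. There are at most $k$ such edges $e'$. If one end has a known image $y$, then the probability is at most $2d_c(y)/k$, where $d_c(y)$ counts the edges of color $c$ at $y$. Each $y$ plays this role for at most $\Delta$ edges $e'$, and $\sum_y d_c(y)\leq 2g$. So the expected number of violated non-special configurations containing $e$ is at most
\[2\eta+8g/k+4\Delta g/k\leq 10\eta.\]
Sum over the at most $\Delta$ edges at $t$. Averaging over $x$ for fixed $t$, and over $t$ for fixed $x$, gives~\eqref{eq:sigma}.

Each event involves at most eight elements. By~\eqref{eq:sigma}, it has probability less than $1/32$, and the events conflicting with it have total probability less than $1/4$. Hence Theorem~\ref{thm:LLL} applies with $x_i=2\Pr(A_i)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:path}}
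The lower bound is given by $K_k^{(r)}$. For the upper bound, suppose that $H$ is $r$-uniform with $\chi_s(H)>k$ and has no Berge copy of $P_k$. Let $G$ be a subgraph of $\partial_2H$ with minimum degree at least $k$. Among the Berge paths $P$ of $H$ with $V(P)\subseteq V(G)$, choose a longest one. Let $\ell=|V(P)|$, so that $2\leq \ell\leq k$. A {\em rearrangement} is a Berge path $Q$ with $V(Q)=V(P)$ and $E(Q)=E(P)$.

We use the rotations of P\'osa~\cite{Posa}, whose Berge version is standard (see for example~\cite{Salia}). The point is to rotate only along edges of the path, so that its edge set never changes.

\begin{claim}\label{cla:end}
If some rearrangement starts at $y$, then some rearrangement starts at $y$ and ends at a vertex that lies in at most $2r-1$ edges of $E(P)$.
\end{claim}

\begin{proof}
Let $Q=v_1,e_1,\ldots,e_{\ell-1},v_\ell$ be a rearrangement with $v_1=y$. If $v_\ell\in e_i$, then the {\em rotation at $e_i$} produces the rearrangement
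\[v_1,e_1,\ldots,v_i,e_i,v_\ell,e_{\ell-1},\ldots,e_{i+1},v_{i+1}.\]
For $i=\ell-1$ this is $Q$ itself. The new last vertex is one of the two vertices that $e_i$ joined before the rotation. Every other edge joins the same two vertices as before.

Let $S$ be the set of last vertices of the paths obtained from $Q$ by sequences of rotations. We show that
\begin{equation}\label{eq:meet}
\mbox{if $e_i\cap S\neq\emptyset$, then $v_i\in S$ or $v_{i+1}\in S$.}
\end{equation}
Let $x\in e_i\cap S$. Take a sequence of rotations that makes $x$ the last vertex, and follow it by the rotation at $e_i$. When $e_i$ is rotated at for the first time in this extended sequence, it still joins $v_i$ and $v_{i+1}$. One of these two vertices then becomes the last vertex, which gives~\eqref{eq:meet}.

Since $v_\ell\in S$, it follows from~\eqref{eq:meet} that at most $2|S|-1$ edges of $E(P)$ meet $S$. Therefore
\[\sum_{x\in S}|\{e\in E(P):x\in e\}|=\sum_{e\in E(P)}|e\cap S|<2r|S|,\]
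and some $x\in S$ lies in fewer than $2r$ edges of $E(P)$.
\end{proof}

\begin{claim}\label{cla:cycle}
$H$ has a Berge cycle $C$ with $V(C)=V(P)$.
\end{claim}

\begin{proof}
Apply Claim~\ref{cla:end}, reverse the resulting path, and apply it again. We obtain a rearrangement $v_1,e_1,\ldots,e_{\ell-1},v_\ell$ in which each of $v_1,v_\ell$ lies in at most $2r-1$ edges of $E(P)$.

For $v\in\{v_1,v_\ell\}$, let $N^*(v)$ be the set of vertices of $G-v$ that share with $v$ an edge of $E(H)-E(P)$. Then
\[|N^*(v)|\geq k-(2r-1)(r-1)\geq k/2,\]
and $N^*(v)\subseteq V(P)$ because $P$ is longest. The sets $\{i:v_{i+1}\in N^*(v_1)\}$ and $\{i:v_i\in N^*(v_\ell)\}$ lie in $\{1,\ldots,\ell-1\}$, and their sizes sum to at least $k>\ell-1$. So they share an index $i$.

Choose $e,e'\in E(H)-E(P)$ with $v_1,v_{i+1}\in e$ and $v_i,v_\ell\in e'$. If $e=e'$, then this edge contains $v_1$ and $v_\ell$ and closes the path. Otherwise, take
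\[C=v_1,e_1,\ldots,v_i,e',v_\ell,e_{\ell-1},\ldots,v_{i+1},e,v_1.\qedhere\]
\end{proof}

We finish by opening the cycle, as in~\cite{GKL}. Since $v_1$ has at least $k>\ell-1$ neighbors in $G$, some edge $e\in E(H)$ contains $v_1$ and a vertex $z\in V(G)-V(C)$. If $e\notin E(C)$, start with $z,e,v_1$ and continue around $C$. If $e\in E(C)$ and $e$ joins $w$ and $w'$, start with $z,e,w$ and continue around $C$ to $w'$. Either way we obtain a Berge path on $\ell+1$ vertices of $G$, contrary to the choice of $P$. \qed

\section{Proof of Theorem~\ref{thm:order}}
The lower bounds were given in Section 2. Let $d$ be the claimed upper bound, and let $H$ be $r$-uniform with $\chi_s(H)>d$. Take a subgraph $G$ of $\partial_2H$ with minimum degree at least $d$, and give it a shadow coloring.

We apply Lemma~\ref{lem:greedy} to $T$, starting from any edge. Let each $N'(v)$ consist of $d$ neighbors of $v$, and take $g=r^2/2$, $h=r$, $D=d$ and $\lambda=\varepsilon d/8$. Then $r\Delta\leq\lambda\leq d$. Since $\varepsilon^3d^2\geq 51^2r^2k$, we also have
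\[\lambda^3=\varepsilon^3d^3/512\geq 5r^2kd=10gkD.\]
At step $i$, at most $k-1$ neighbors of $\varphi(p_i)$ are occupied, while
\[d-4\lambda=(1-\varepsilon/2)d\geq(1-\varepsilon/2)(1+\varepsilon)k\geq k.\]
So there is always an allowed vertex. Hence $G$ has a rainbow copy of $T$, and $H$ has a Berge copy of $T$. \qed

\section{Proof of Theorems~\ref{thm:tree} and~\ref{thm:rainbow}}
Under the hypothesis of Theorem~\ref{thm:tree}, every shadow coloring is $\mu k$-bounded. If $H$ has no Berge copy of $T$, then by Theorem~\ref{thm:rainbow} no subgraph of $\partial_2H$ has minimum degree at least $k$, and so $\chi_s(H)\leq k$. As $K_k^{(r)}$ gives the lower bound, it remains to prove Theorem~\ref{thm:rainbow}.

Set
\[\eta=\frac{1}{10^{3}\Delta},\qquad \alpha=\frac\eta3,\qquad \beta=\frac{1}{10^{6}\Delta^5},\qquad \gamma=\frac{\beta^3}{10^{4}\Delta},\]
so that $\mu=10^{-4}\gamma^3$. Let $g=\mu k$. Since $G$ has an edge, $g\geq 1$, and thus $k\geq 1/\mu$. We always apply Lemma~\ref{lem:greedy} with
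\[h=g,\qquad D=2k,\qquad \lambda=\gamma k/5.\]
Its hypotheses hold for every $m\leq k$, because $g\Delta\leq\lambda$ and $\gamma^3/125\geq 20\mu$. In particular, $|B_i|<\gamma k$. We also have $g\leq\eta k/\Delta$, as Lemma~\ref{lem:complete} requires.

Suppose that $T$ has $k$ edges and maximum degree at most $\Delta$, and that $G$ has no rainbow copy of $T$. By deleting edges as long as the minimum degree stays at least $k$, we may assume that
\begin{equation}\label{eq:minimal}
\mbox{every edge of $G$ has an end of degree exactly $k$.}
\end{equation}
The {\em core} of a set $X\subseteq V(G)$ consists of the vertices of $X$ that have at least $(1-\beta)k$ neighbors in $X$.

\begin{claim}\label{cla:dense}
Some set of at most $(1+\beta)k$ vertices has a core of size at least $(1-\beta)k$.
\end{claim}

\begin{proof}
Suppose not. Call a vertex {\em small} if its degree is at most $(1+\beta)k$. We embed $T$ by Lemma~\ref{lem:greedy}, starting from any edge, where $N'(v)$ consists of $\min\{d(v),2k\}$ neighbors of $v$. Let $W$ denote the current set of occupied vertices, and put
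\[m_1=\lceil 2\Delta\gamma k\rceil,\qquad m_2=\lfloor\beta k/4\rfloor.\]
At each step $i\leq m_2$ we have $|W\cup B_i|\leq\beta k/2$, so an allowed vertex exists. We will carry out these steps so that after step $m_2$,
\begin{equation}\label{eq:spare}
|W-N(v)|\geq\gamma k\quad\mbox{for every small vertex $v$.}
\end{equation}

This is enough. At any later step we have $|W|\leq k$. If $v$ is small, then $N'(v)=N(v)$ has at least $k$ vertices, of which at most $k-\gamma k$ are occupied. If $v$ is not small, then $|N'(v)|>(1+\beta)k$. In both cases $N'(v)$ has at least $\gamma k>|B_i|$ unoccupied vertices. So the embedding can be completed, a contradiction.

Up to step $m_1$, choose allowed vertices arbitrarily. By~\eqref{eq:minimal}, the set $L$ of vertices of degree $k$ occupied after step $m_1$ satisfies $|L|\geq m_1/\Delta\geq 2\gamma k$. Let $Q$ be the set of small vertices adjacent to at least half of $L$. Counting the edges at $L$ gives $|Q|\leq 2k$. Every small vertex outside $Q$ already satisfies~\eqref{eq:spare}. To handle the others, consider
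\[\Phi=\sum_{v\in Q}2^{-|W-N(v)|},\]
which is at most $2k$ and never increases.

The vertices $t_1,\ldots,t_{m_2}$ have at least $m_2/\Delta$ distinct parents. If $t_i$ has a child, then $t_{i+1}$ is a child of $t_i$. So at least $m_2/\Delta-m_1-1$ indices $i$ with $m_1<i<m_2$ satisfy $p_{i+1}=t_i$. Let $I$ consist of those with the more common parity. Then $|I|\geq\beta k/(10\Delta)$, and the pairs $\{i,i+1\}$ with $i\in I$ are disjoint.

On reaching a step $i\in I$, choose $x=\varphi(t_i)$ and then $y=\varphi(t_{i+1})$ uniformly at random from the allowed vertices. Fix $v\in Q$. By assumption, the core of $N(v)$ has fewer than $(1-\beta)k$ vertices. So at least $\beta k/2$ of the at most $2k$ choices for $x$ lie outside this core. For such an $x$, either $x\notin N(v)$, or $x$ has fewer than $(1-\beta)k$ neighbors in $N(v)$. In the second case, at least $\beta k/2$ of the at most $2k$ choices for $y$ lie outside $N(v)$.

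Thus $|W-N(v)|$ increases with probability at least $\beta^2/16$. By linearity of expectation, some choice of $x$ and $y$ reduces $\Phi$ to at most $1-\beta^2/32$ times its previous value. We make such a choice for each $i\in I$, and choose arbitrarily at the other steps. After step $m_2$,
\[\Phi\leq 2k\exp\Big(-\frac{\beta^3k}{320\Delta}\Big)\leq 2k\exp(-31\gamma k)<2^{-\gamma k},\]
where the last inequality uses $k\geq 10^4\gamma^{-3}$. Hence~\eqref{eq:spare} also holds for every $v\in Q$.
\end{proof}

Let $K$ be the core given by Claim~\ref{cla:dense}. Then $(1-\beta)k\leq|K|\leq(1+\beta)k$, and each vertex of $K$ is adjacent to all but at most $2\beta k\leq\alpha|K|$ vertices of $K$. Let $K^+$ be the set of all vertices of $G$ with at least $(1-\alpha)|K|$ neighbors in $K$, so that $K\subseteq K^+$. Choose $K'\subseteq K^+$ of size $\min\{|K^+|,k+1\}$ containing as much of $K$ as possible. Then $|K'-K|\leq 2\beta k$. Since $\alpha|K|+2\beta k\leq 2\alpha k$,
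\begin{equation}\label{eq:near}
\mbox{every vertex of $K'$ is adjacent to all but at most $2\alpha k$ vertices of $K'$.}
\end{equation}

If $|K'|=k+1$, then Lemma~\ref{lem:complete} with $R=V(T)$ and $U=K'$ gives a rainbow copy of $T$. So $K'=K^+$ and $|K'|\leq k$. Put
\[a=k+1-|K'|,\qquad b=a+\lfloor\alpha a\rfloor,\]
and note that $1\leq a\leq 2\beta k$ and $b\leq 2a$. We will embed at least $a$ vertices of $T$ outside $K'$, with enough to spare that we can discard the vertices of $K'$ harmed in the process.

Given a set $F$ of colors, call a vertex {\em overloaded} if its $F$-load is at least $\alpha k$. By~\eqref{eq:load},
\begin{equation}\label{eq:over}
\mbox{if $|F|\leq 2\Delta a$, then at most $4\Delta\mu a/\alpha\leq\alpha a/2$ vertices are overloaded.}
\end{equation}
A {\em hub} is a vertex outside $K'$ with at least $2\alpha k$ neighbors in $K$.

\begin{claim}\label{cla:hubs}
There are fewer than $b$ hubs.
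\end{claim}

\begin{proof}
Suppose that $z_1,\ldots,z_b$ are distinct hubs. A ball of radius $4$ in $T$ has at most $\Delta^5$ vertices, and $b\Delta^5<k$. So we can choose $s_1,\ldots,s_b\in V(T)$ at pairwise distance at least $5$.

For $i=1,\ldots,b$ in turn, we try to build a star centered at $z_i$. Let $F$ be the set of colors on the stars built so far. If $z_i$ is overloaded, skip it. Otherwise, $z_i$ has at least $\alpha k$ edges to $K$ with colors outside $F$. Since $\Delta g+\Delta b<\alpha k$, we can greedily pick $d_T(s_i)$ of them that have distinct colors and avoid the vertices of the earlier stars.

At the end, $|F|\leq 2\Delta a$. Let $Z$ be the set of vertices that are overloaded for this final $F$. By~\eqref{eq:over}, $2|Z|\leq\lfloor\alpha a\rfloor$. Keep only the stars disjoint from $Z$. The skipped hubs lie in $Z$ and in no star, and the stars are disjoint, so we keep at least $b-|Z|$ of them.

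For each kept star, map $s_i$ to its center $z_i$ and the neighbors of $s_i$ to its leaves. This is a rainbow embedding of $T-R$, where $R$ is the set of remaining vertices of $T$. We have $|R|\geq k+1-(\Delta+1)b\geq k/2+3$. The kept centers and $K'-Z$ together have at least
\[(b-|Z|)+(k+1-a-|Z|)\geq k+1\]
vertices. So we can choose a set $U\subseteq K'-Z$ of $|R|$ unoccupied vertices.

There are at most $\Delta^2b\leq\eta k$ boundary edges. No two have the same end in $R$, because $T$ is a tree and the $s_i$ are at distance at least $5$. Their embedded ends are mapped into $K'-Z$. By~\eqref{eq:near}, each vertex of $K'-Z$ forms a blocked pair with at most $2\alpha k+\alpha k=\eta k$ vertices of $U$. Lemma~\ref{lem:complete} now gives a rainbow copy of $T$, a contradiction.
\end{proof}

Let $Y$ be the set of vertices outside $K'$ that are not hubs. Each vertex of $K$ has at least $a$ neighbors outside $K'$, so at least $a|K|$ edges go from $K$ to $V(G)-K'$. Since $K'=K^+$, the hubs receive at most $b(1-\alpha)|K|<a|K|$ of these edges. Hence there is an edge $uz$ with $u\in K$ and $z\in Y$. Moreover, by Claim~\ref{cla:hubs}, every vertex of $Y$ has at least
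\[k-2\alpha k-|K'-K|-b\geq k/2\]
neighbors in $Y$.

Root $T$ arbitrarily. Choose a vertex $t_1$ whose subtree $T_1$ has at least $2a$ vertices and, subject to this, as few as possible. Then $m=|V(T_1)|$ satisfies
\[2a\leq m\leq 1+\Delta(2a-1)\leq 2\Delta a\leq 4\Delta\beta k.\]
In particular, $t_1$ has a parent $t_0$. Let $T'$ be $T_1$ together with the edge $t_0t_1$. It has $m$ edges, and $t_0$ is one of its leaves.

Apply Lemma~\ref{lem:greedy} to $T'$ with $\varphi(t_0)=u$ and $\varphi(t_1)=z$. Let $N'(v)$ consist of $\lceil k/2\rceil$ neighbors in $Y$ for each $v\in Y$, let $N'(u)=N(u)\cap K'$, and let all other $N'(v)$ be empty. At each step at least $k/2-\gamma k-m>0$ vertices are allowed. We obtain a rainbow embedding of $T'$ that maps $T_1$ into $Y$, and at most $2\lambda\leq\alpha k$ edges from $u$ to $K'$ have a used color.

Let $F$ be the set of the $m$ used colors, and let $Z$ be the set of overloaded vertices. By~\eqref{eq:over}, $|Z|\leq a$. The set $R=V(T)-V(T')$ has $k-m\geq k/2+3$ vertices, and
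\[|K'-(Z\cup\{u\})|\geq k-2a\geq k-m.\]
So we can choose $U\subseteq K'-(Z\cup\{u\})$ with $|U|=|R|$. The boundary edges are the edges at $t_0$ other than $t_0t_1$, so condition 1 of Lemma~\ref{lem:complete} holds. By~\eqref{eq:near}, each vertex of $U\cup\{u\}$ forms a blocked pair with at most $2\alpha k+\alpha k=\eta k$ vertices of $U$, which is condition 2. Thus $G$ contains a rainbow copy of $T$. This contradiction proves Theorem~\ref{thm:rainbow}. \qed

\section{Concluding Remarks}
Each of our upper bounds $\chi_s(H)\leq d$ was proved by showing that $\partial_2H$ is $(d-1)$-degenerate. The bounds therefore hold for strong list colorings as well.

They also apply to {\em weak} colorings, in which no edge may be monochromatic. As noted in~\cite{WDGH}, merging the classes of a strong coloring in groups of $r-1$ gives a weak coloring. So in the ranges of Theorems~\ref{thm:path} and~\ref{thm:tree}, the largest weak chromatic number is exactly $\lceil k/(r-1)\rceil$, attained by $K_k^{(r)}$. For paths and $r=3$ this was shown in~\cite{WDGH}.

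By Theorem~\ref{thm:path} and Construction~\ref{con:plane}, the smallest possible $f(r)$ in Conjecture~\ref{conj} satisfies
\[(1-o(1))r^2\leq f(r)\leq 4r^2-6r+2.\]
We have not determined the leading constant.

For trees of large degree, Theorem~\ref{thm:order} gives the order of magnitude but not the exact value. Constructions~\ref{con:plane} and~\ref{con:groups} show that the value can exceed $k$ when $k$ is of order $r^2$ or $r\Delta$. We do not know whether these are the only obstacles.

\medskip
{\bf Question}: Is there an absolute constant $C$ such that $\schex_r(\mathcal BT)=k$ for every tree $T$ with $k$ edges and maximum degree $\Delta$, provided that $k\geq Cr\max\{r,\Delta\}$?

\bigskip
{\bf AI Disclosure}: The proofs and text of this paper were produced by an AI system.

\end{document}
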